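\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[On the second Milnor monodromy operator]{On the second Milnor monodromy operator of a hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the Milnor fiber of an arbitrary complex hyperplane arrangement. Combining the Hodge index theorem with incidence bounds, we find all monodromy eigenvalues on $H^2(F,\C)$ whose order exceeds an absolute constant, together with their multiplicities. The answer depends only on the intersection lattice.
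\end{abstract}

\maketitle

\section{Introduction}

Let $\A:f=0$ be an essential central arrangement of $d$ hyperplanes in $\C^r$, with $f$ reduced. Multiplication by $\exp(2\pi i/d)$ preserves the Milnor fiber $F:f=1$ and induces the monodromy operators
$$h^j:H^j(F,\C)\to H^j(F,\C).$$
A basic problem is to compute the eigenspaces $H^j(F,\C)_\lambda$ from the intersection lattice. For $\lambda=1$ this is done by the Orlik--Solomon algebra \cite{OT}, and the top degree $j=r-1$ follows from the other degrees by an Euler characteristic computation. In the remaining cases, the vanishing theorems of \cite{L}, \cite{CDO} force the order of $\lambda$ to divide the multiplicities of certain flats. They give no bound independent of $\A$.

Much more is true for $h^1$. For the irreducible complex reflection arrangements of rank $\geq3$, its eigenvalues have order at most $4$, although the multiplicities are unbounded, see \cite{MPP}, \cite{D}, \cite{DS31}. Papadima and Suciu \cite{PS} conjectured that prime powers $\geq5$ never occur as orders when $r\geq3$. We recall the following recent result of B. Xie, C. Yu and Z. Zheng \cite{XYZ}, which is the closest to ours. The inequality appears in their proof, as a consequence of Hirzebruch's inequality.

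\begin{thm}\label{thmXYZ}
For an arrangement of $d$ non-concurrent lines in $\PP^2$, the operator $h^1$ has no eigenvalue of order $\geq6$. Moreover, the multiplicities $m_p$ of the intersection points satisfy $\sum_{m_p\geq6}m_p^2<d^2$.
\end{thm}

The next case is the operator $h^2$ for planes in $\PP^3$. It is proposed in \cite[Section 3]{D}, and examples are computed in \cite{DS}. Here every order can occur, so the literal analogue of Theorem \ref{thmXYZ} is false. In this paper we show that the large orders have exactly three sources.

A \emph{pencil} of $\A$ is the set of all its hyperplanes containing a given flat of codimension $2$. An \emph{$N$-partition} is a partition of $\A$ into pencils whose cardinalities are divisible by $N$. An \emph{$N$-fan} is an $N$-partition in which the union of any two distinct blocks has rank $3$. An \emph{$N$-grid} is an unordered pair of $N$-partitions such that two distinct blocks of the same partition have a union of rank $4$, while a block of one and a block of the other always have a union of rank $3$. Fans and grids correspond to the hyperplanes and to the smooth quadric surfaces on which $f$ restricts to a nonzero $N$-th power.

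\begin{thm}\label{thmmain}
There is an absolute constant $N_0$ with the following property. Let $\A$ be any arrangement of rank $\geq4$, and let $\lambda$ be a root of unity of order $N\geq N_0$.
\begin{enumerate}
\item If $\A$ is the union of two pencils, of cardinalities $d_1$ and $d_2$, then $\dim H^2(F,\C)_\lambda$ equals $(d_1-2)(d_2-2)$ when $N$ divides $d_1$ and $d_2$, and $0$ otherwise.
\item If $\A$ has an $N$-grid, then $\dim H^2(F,\C)_\lambda=1$.
\item In all other cases, $\dim H^2(F,\C)_\lambda$ is the number of $N$-fans of $\A$.
\end{enumerate}
In cases (2) and (3) the eigenspace has Hodge type $(1,1)$.
\end{thm}

The number of fans can be arbitrarily large, for every $N$ and in every rank $\geq 4$, see Example \ref{exfans}.

\begin{cor}\label{corcomb}
For every arrangement, the intersection lattice determines the multiplicities of all eigenvalues of $h^2$ of order $\geq N_0$. For arrangements of planes in $\PP^3$, it determines their multiplicities in all degrees.
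\end{cor}

\begin{cor}\label{corfree}
The eigenvalues of $h^2$ on irreducible free arrangements of rank $\geq4$ have order bounded by an absolute constant. In particular, this holds for the irreducible complex reflection arrangements of rank $\geq4$.
\end{cor}

The constant $N_0$ is effective but large. We do not settle the small orders, in degree one or two, see Remark \ref{rklimit}.

\section{An outline of the method}

Let $U\subset\PP^{r-1}$ be the complement of $\A$. If $N$ does not divide $d$, there is nothing to prove in Theorem \ref{thmmain}. Otherwise $H^j(F,\C)_\lambda=H^j(U,L)$, where $L$ is the rank one local system with monodromy $\lambda$ around every hyperplane, see \cite{CS}. Replacing $\lambda$ by $\overline\lambda$, as some conventions require, does not affect our statements.

By the Lefschetz theorem \cite{HL}, restriction of $H^2(U,L)$ to a generic $\PP^3$ is an isomorphism, and restriction to a generic plane is injective. A generic section by $\PP^3$ preserves the flats of codimension $\leq3$, hence also the pencils, fans and grids. So, until the end of Section \ref{secweights}, we assume that $\A$ is an essential arrangement of planes in $\PP^3$ and that $N\geq6$ divides $d$.

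From now on a \emph{flat} is a line $\ell$ or a point $p$ which is an intersection of planes of $\A$. For $B\subset\A$, let $m_B(Z)$ be the number of planes of $B$ containing the flat $Z$. We call $Z$ \emph{resonant} if $N$ divides $m_\A(Z)$. An irreducible surface $S\subset\PP^3$, not in $\A$, is \emph{split} if $f/x^d$ is an $N$-th power in $\C(S)$, where $x$ is a generic linear form.

\begin{lem}\label{lemfans}
Split planes correspond bijectively to $N$-fans, and split smooth quadrics to $N$-grids. If there is an $N$-grid, it is unique, there is no $N$-fan, and $\A$ is not the union of two pencils.
\end{lem}

\proof
A plane or a smooth quadric is split exactly when the divisor of $f$ on it is divisible by $N$. For a plane $\Pi$ this says that all lines $H\cap\Pi$, $H\in\A$, are resonant, and then their pencils form a fan. Conversely, the lines of a fan meet pairwise and are not concurrent, since $\A$ is essential. So they span a plane. It is not in $\A$, because the blocks are disjoint, and it is split.

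A smooth conic lies in only one plane. Hence a smooth quadric $Q$ is split exactly when every $H\cap Q$ is a pair of resonant lines, and then the two rulings give a grid. Conversely, each partition of a grid has at least $N$ blocks. So its lines lie in the two rulings of the smooth quadric through any three lines of one partition, and this quadric is split.

Finally, a line not in $Q$ lies in at most two tangent planes. Thus the lines of the grid are the only lines with $m_\A\geq3$. There are at least $2N$ of them, and no three meet pairwise. This gives the last claims.
\endproof

The proof of Theorem \ref{thmXYZ} applies the Hodge index theorem to $\alpha\wedge\overline\alpha$, for a holomorphic $1$-form $\alpha$. We borrow this idea for a class $\alpha$ of degree two on a cyclic cover of $\PP^3$. Now $\pm\alpha\overline\alpha$ is a curve class, and it is non-negative on every surface which is not split. The split planes and quadrics produce cohomology, as split curves do in dimension two, see \cite{A}. Any further class gives a system of weights on the resonant flats, which behaves like the multiplicities of a moving curve that meets the planes only along these flats (Section \ref{sechodge}). We test the weights against surfaces obtained by interpolation. Section \ref{secsplit} shows that the remaining split surfaces have too large a degree to interfere, and Section \ref{secweights} shows that the weights cannot exist.

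\section{Reformulation in terms of weights on the flats}\label{sechodge}

Let $X\to\PP^3$ be the blow-up of all point flats and then of all line flats. The boundary $X\setminus U$ is a simple normal crossing divisor \cite{DCP}. Its components are the strict transforms $E_H$ of the planes and the exceptional divisors $E_Z$. Two components meet exactly when the corresponding subspaces are nested. The monodromy of $L$ around $E_Z$ is $\lambda^{m_\A(Z)}$. Let $D$ be the union of all the $E_H$ and all the non-resonant $E_Z$. Then $L$ extends to a local system on $X'=X\setminus D$, still denoted by $L$.

Let $\rho:Y\to X$ be the normalization of $X$ in $\C(X)(\sqrt[N]{f/x^d})$. It is projective with quotient singularities, so its rational cohomology is pure and satisfies Poincar\'e duality \cite{St}. For a faithful character $\chi$ of the covering group $\mu_N$, the $\chi$-eigensheaf of $\rho_*\C$ is the extension of $L$ by zero from $X'$ to $X$. This is also the total direct image of $L$, since the monodromy around each component of $D$ is non-trivial. Hence
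$$\HH:=H^2(Y,\C)_\chi=H^2(X',L),$$
and every class in $\HH$ restricts to zero on $\rho^{-1}(D)$.

\begin{lem}\label{lempure}
The restriction $\HH\to H^2(U,L)$ is an isomorphism.
\end{lem}

\proof
In the Leray spectral sequence of $U\subset X'$, the term $E_2^{i,j}$ is the sum of the groups $H^i(\,\cdot\,,L)$ of the $j$-fold intersections of resonant divisors in $X'$. Each such intersection is connected and contains a loop around some $E_H$. So $E_2^{0,1}=E_2^{0,2}=0$, and it remains to prove that the Gysin map
$$\bigoplus_{Z\text{ resonant}}H^1(E_Z\cap X',L)\to H^3(X',L)$$
is injective.

For a point $p$, the planes through $p$ define non-concurrent lines in $\PP^2$, whose complement is Zariski open in $E_p\cap X'$. Restriction to this open set is injective on $H^1$. Hence the summand of $p$ vanishes, by Theorem \ref{thmXYZ}.

For a line $\ell$, we have $E_\ell\cap X'=\ell^\circ\times U_\ell$. Here $\ell^\circ$ is $\ell$ minus its non-resonant point flats, and $U_\ell$ is $\PP^1$ minus $m_\A(\ell)$ points. By the K\"unneth formula the summand vanishes unless $\ell^\circ=\ell$, in which case it is $H^0(\ell)\otimes H^1(U_\ell,L)$. Let $k$ be the number of point flats on $\ell$. We have $k\geq2$, as $\A$ is essential. The normal bundle of $E_\ell$ has degree $1-k$ on $\ell\times\{\text{point}\}$. So the Gysin map, followed by restriction to $E_\ell\cap X'$, is $1-k$ times the natural isomorphism onto $H^2(\ell)\otimes H^1(U_\ell,L)$. The divisors $E_\ell$ are pairwise disjoint, and injectivity follows.
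\endproof

Let $S_1,\dots,S_g$ be the split planes and split smooth quadrics. The preimage in $Y$ of the strict transform of $S_i$ has $N$ components, permuted freely by $\mu_N$. Choose one, $\Sigma_i$, and let $\sigma_i\in\HH$ be the $\chi$-component of its class. Let $P\subset X$ be the preimage of a generic plane, and $\widehat P$ a resolution of $\rho^{-1}(P)$.

\begin{lem}\label{lemindep}
The classes $\sigma_1,\dots,\sigma_g$ are linearly independent.
\end{lem}

\proof
A generic plane section of $S_i$ meets the planes of $\A$ transversally, and only on resonant lines. Its strict transform in $P$ is therefore disjoint from $D$. So the $Ng$ surfaces $t\Sigma_i$, $t\in\mu_N$, cut out $Ng$ distinct irreducible curves on $\widehat P$, disjoint from the preimage of $D$.

The restriction to $P$ of $dP-\sum_{\ell\text{ resonant}}m_\A(\ell)E_\ell$ is linearly equivalent to a divisor supported on $D$. It has positive square by Theorem \ref{thmXYZ}. By the Hodge index theorem, every nonzero effective combination of our curves has negative square. A rational relation among their classes can be written $C\equiv C'$, with $C,C'$ effective and without common components. Then $C^2=C'^2=C\cdot C'\geq0$, so $C=C'=0$. Thus the classes of all the $t\Sigma_i$ are independent, and so are the $\sigma_i$.
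\endproof

A \emph{weight} is a function $b$ from the set of flats to the non-negative reals. For any point, line or plane $\Lambda\subset\PP^3$, put $\theta(\Lambda)=\sum_{Z\subset\Lambda}b_Z$. We set $b_p=0$ when the point $p$ is not a flat.

\begin{thm}\label{thmweights}
If $\dim\HH>g$, there is a weight $b$, supported on the resonant flats, such that $\theta(H)=1$ for all $H\in\A$ and
\begin{equation}\label{bezout}
\sum_Zb_Z\mult_ZS\leq\deg S
\end{equation}
for every irreducible surface $S\subset\PP^3$ which is not split or is one of the $S_i$.
\end{thm}

\proof
The $g$ linear forms $\alpha\mapsto\int_{\Sigma_i}\alpha\,\rho^*[P]$ vanish on $\HH^{2,0}$ and $\HH^{0,2}$. So their common kernel contains a class $\alpha\neq0$ of pure Hodge type. For a divisor $T$ on $X$, set
$$\gamma(T)=\pm\int_Y\alpha\,\overline\alpha\,\rho^*[T],$$
with the minus sign exactly when $\alpha$ has type $(1,1)$.

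Let $T$ be a prime divisor and $\Sigma$ a component of $\rho^{-1}(T)$. Apply the Hodge--Riemann relations on a resolution of $\Sigma$. They give $\pm\int_\Sigma\alpha\overline\alpha\geq0$ as soon as the pull-back of $\alpha$ is orthogonal to a divisor of positive square, with equality only if this pull-back is zero.

Suppose that $\Sigma$ is preserved by some $t\neq1$ in $\mu_N$. For an ample class $\omega$ on $X$, the number $\int_\Sigma\alpha\,\rho^*\omega$ equals its product with $\chi(t)\neq1$, so it vanishes. Hence $\gamma(T)\geq0$ unless $\rho^{-1}(T)$ has $N$ components. This last situation does not occur for a boundary divisor: either $\rho$ ramifies along it, or $L$ is non-trivial on it. Among the other divisors, it occurs only for the strict transforms of split surfaces. For the strict transform of $S_i$ we still have $\gamma\geq0$, by the choice of $\alpha$.

Moreover $\gamma(T)=0$ for $T\subset D$. Also $\gamma(P)>0$, because $\alpha$ is nonzero on $\widehat P$ by Lemma \ref{lempure} and the Lefschetz theorem. Put $b_Z=\gamma(E_Z)/\gamma(P)$. The strict transform of a surface $S$ is linearly equivalent to $(\deg S)P-\sum_Z(\mult_ZS)E_Z$, and all the claims follow.
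\endproof

\section{On the split surfaces of small degree}\label{secsplit}

\subsection{Incidence bounds}

We use the complex Szemer\'edi--Trotter theorem of T\'oth \cite{T} and Zahl \cite{Z}: for $k\geq2$, any $n$ lines in $\PP^2$ have $O(n^2/k^3+n/k)$ points of multiplicity $\geq k$. All implied constants are absolute. Summing over dyadic ranges gives, for $M\geq2$,
\begin{equation}\label{ST}
\sum_{M\leq m_p\leq n/M}m_p^2=O(n^2/M).
\end{equation}
The Beck--Erd\H os theorem \cite{B} follows as in the real case. We recall the argument.

\begin{lem}\label{lemBeck}
There is an absolute constant $c_0>0$ such that $n\geq2$ lines in $\PP^2$ with maximal multiplicity $n-k$ have at least $c_0nk$ intersection points.
\end{lem}

\proof
Fix $M$ so that the sum \eqref{ST} is at most $n^2/4$, and put $m=n-k$. If $m\leq n/M$, at least $n^2/4$ ordered pairs of lines meet at points of multiplicity $<M$, which gives $n^2/(4M^2)$ points. Otherwise take a point of multiplicity $m$, and $j=\min(k,\lceil m/2\rceil)$ lines missing it. These contain at least $jm-\binom j2\geq nk/(4M^2)$ intersection points.
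\endproof

Given $B\subset\A$, choose for each point flat $p$ a line flat $\ell_p\ni p$ with $m_B(\ell_p)$ maximal, and set $m'_B(p)=m_B(p)-m_B(\ell_p)$. The estimate for points in the next lemma is essentially due to Elekes and T\'oth \cite{ET}.

\begin{lem}\label{lemheavy}
For every $\delta>0$ there is $K(\delta)\geq2$, independent of $\A$, with the following property. For any set $B\subset\A$ of $n$ planes, one can declare at most $(\delta n)^{1/3}$ flats \emph{heavy}, and the others \emph{light}, so that
$$\sum_{\substack{\ell\text{ light}\\ m_B(\ell)\geq K(\delta)}}m_B(\ell)^2\leq\delta^2n^2,\qquad
\sum_{\substack{p\text{ light}\\ m'_B(p)\geq K(\delta)}}m'_B(p)^3\leq\delta^3n^3,$$
and $\sum_{\ell\text{ heavy}}m_B(\ell)\leq(1+\delta)n$.
\end{lem}

\proof
Suppose $m'_B(p)\geq k\geq4/c_0$. By Lemma \ref{lemBeck}, the $m_B(p)$ planes of $B$ through $p$ meet in at least $c_0km_B(p)$ lines. Each plane contains at most $m_B(p)$ of these lines. So at least $c_0k/2$ of the planes contain at least $c_0k/2$ of them. Applying the Szemer\'edi--Trotter theorem inside each plane of $B$, we get
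$$\#\{p:m'_B(p)\geq k\}=O(n^3/k^4+n^2/k^2).$$
Therefore, for $M\geq4/c_0$, the sum of $m'_B(p)^3$ over $M\leq m'_B(p)\leq n/M$ is $O(n^3/M)$. For lines we use \eqref{ST} in a generic plane section. Fix $M=M(\delta)$ so that these two sums satisfy the required bounds.

If $n<K(\delta)$, we declare no flat heavy, and all sums in the statement are empty. Otherwise declare $\ell$ heavy if $m_B(\ell)>n/M$, and $p$ heavy if $m'_B(p)>n/M$. When $K(\delta)$ is large enough in terms of $M$ and $\delta$, there are $O(M^4)$ heavy flats, and this is at most $(\delta n)^{1/3}$. Finally, two lines lie in at most one common plane. So for $j$ heavy lines the last sum is at most $n+\binom j2\leq(1+\delta)n$.
\endproof

\subsection{Ruled and non-ruled surfaces}

A surface is \emph{ruled} if it is covered by lines. As in \cite{GK}, \cite{K}, we treat these surfaces separately. For the others we use the Cayley--Salmon theorem: an irreducible non-ruled surface of degree $s$ contains at most $11s^2$ lines, see \cite{K}.

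\begin{lem}\label{lemruled}
If $\A$ is not the union of two pencils, every split ruled surface $S$ is a plane or a smooth quadric.
\end{lem}

\proof
Assume that $S$ is not a plane. If $S$ is a cone, choose $H\in\A$ missing its vertex. The curve $S\cap H$ lies in no other plane, so $f$ vanishes to order one along it. This is impossible on a split surface.

If $S$ is not a cone, a general member $R$ of an irreducible family of lines covering $S$ contains no point flat. The form $f|_R$ is a nonzero $N$-th power. So its zeros are distinct points lying on resonant lines $\ell_1,\dots,\ell_k$, whose pencils partition $\A$. The same lines occur for infinitely many $R$, and the union of these $R$ is dense in $S$. The $\ell_i$ are pairwise skew, as $S$ is not a plane. By hypothesis $k\geq3$. Thus $S$ is the smooth quadric through $\ell_1,\ell_2,\ell_3$.
\endproof

Put $\nu=d-\max_\ell m_\A(\ell)$.

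\begin{lem}\label{lemdegree}
There is an absolute constant $c_1$ such that every split non-ruled surface $S$ satisfies $\nu\leq c_1\deg S$.
\end{lem}

\proof
Let $s=\deg S$ and $\mu_\ell=\mult_\ell S$, and let $C$ be a generic plane section of $S$. It is irreducible, so $\sum\mu_\ell(\mu_\ell-1)\leq s^2$. With the Cayley--Salmon theorem this gives
\begin{equation}\label{mu}
\sum_\ell\mu_\ell\leq\sum_\ell\mu_\ell^2\leq13s^2.
\end{equation}
Choose a line flat $\ell_0$ with $\mu_{\ell_0}$ maximal. By B\'ezout's theorem $\mu_\ell\leq s/2$ for $\ell\neq\ell_0$. Let $B$ be the set of planes of $\A$ not containing $\ell_0$, and $n=|B|\geq\nu$.

On a branch of $C$, linear forms vanish to three possible orders $0<u<v$. Put $w=u+v-3$. By the Pl\"ucker formula, the sum of $w$ over all branches is $3s+3(2g_C-2)\leq3s^2$, where $g_C$ is the geometric genus.

We count the $ns$ intersections of $C$ with the planes of $B$. A branch centered on a line flat $\ell$ contributes at most
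$$m_B(\ell)u+(v-u)\leq m_B(\ell)u+w+1,$$
because it has only one tangent line. The numbers $u$ of the branches on $\ell$ add up to $\mu_\ell$, and by \eqref{mu} there are at most $13s^2$ such branches in all. A branch centered on exactly one plane of $\A$ meets it to an order divisible by $N$. Then $v\geq6$, and the contribution is at most $v\leq2w$. Hence
$$ns\leq\sum_\ell m_B(\ell)\mu_\ell+19s^2.$$
Apply Lemma \ref{lemheavy} with $\delta=1/100$. The heavy lines contribute at most $(1+\delta)ns/2$ to the sum. The light lines with $m_B(\ell)\geq K(\delta)$ contribute at most $4\delta ns$, by \eqref{mu} and the Cauchy--Schwarz inequality. The others contribute at most $13K(\delta)s^2$. So $n\leq3(13K(\delta)+19)s$.
\endproof

Call a weight \emph{admissible} if it satisfies \eqref{bezout} for every irreducible $S$ which is ruled or has $c_1\deg S<\nu$. Then \eqref{bezout} also holds for sums of such surfaces, in particular for all quadrics and all cones. It gives $\theta(\Pi)\leq1$ for every plane $\Pi$, and hence
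\begin{equation}\label{total}
\sum_Zb_Zm_B(Z)=\sum_{H\in B}\theta(H)\leq|B|.
\end{equation}
An admissible weight stays admissible when some of its values are replaced by zero. The two lemmas above have the following consequence.

\begin{cor}\label{coradm}
If $\A$ is not the union of two pencils, the weight in Theorem \ref{thmweights} is admissible.
\end{cor}

\section{How to exclude the weights}\label{secweights}

Throughout this section $\eps=1/100$.

\subsection{A concentration property}

The next lemma says that in a typical plane, almost all the weight carried by flats of large multiplicity lies on a single line.

\begin{lem}\label{lemconc}
There is an absolute constant $K\geq K(\eps)$ with the following property. For any admissible weight $b$ and any set $B\subset\A$ of $n$ planes, there is a family $\F$ of at most $\eps n$ points and lines of $\PP^3$ such that
\begin{equation}\label{conc}
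\sum_{m_B(Z)\geq K}b_Zm_B(Z)\leq\eps n+\sum_{H\in B}\theta(\Lambda_H),
\end{equation}
where each $\Lambda_H$ is either empty or a member of $\F$ contained in $H$.
\end{lem}

\proof
Choose $\delta=\min(\eps/8,\eps/(6c_1))$ and an integer $K\geq\max(K(\eps),K(\delta)/\delta)$. We may assume $n\geq K$, since otherwise the left side is zero. In particular $\eps n\geq1$. Write $m=m_B$ and $m'=m'_B$.

Suppose first that $\nu\leq\eps n/2$. Then there is a line flat $\ell$ such that the set $B'$ of planes of $B$ not containing $\ell$ has at most $\eps n/2$ elements. If $Z\subset\ell$, then $m(Z)=m(\ell)+m_{B'}(Z)$. If $Z\not\subset\ell$ and $m(Z)\geq2$, then $m(Z)\leq m_{B'}(Z)+1\leq2m_{B'}(Z)$. By \eqref{total}, the left side of \eqref{conc} is at most $m(\ell)\theta(\ell)+2|B'|$. So $\F=\{\ell\}$ works.

Suppose now that $\nu>\eps n/2$. Then \eqref{bezout} holds for all surfaces of degree $\leq3\delta n$. For a point $p$ with $m(p)\geq K$, write $m(p)=m(\ell_p)+m'(p)$. A summand smaller than $K(\delta)$ is at most $\delta m(p)$. Setting $\widehat b_\ell=b_\ell+\sum_{\ell_p=\ell}b_p$ and using \eqref{total}, we bound the left side of \eqref{conc} by
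\begin{equation}\label{three}
2\delta n+\sum_{m(\ell)\geq K(\delta)}\widehat b_\ell\,m(\ell)+\sum_{m'(p)\geq K(\delta)}b_p\,m'(p).
\end{equation}
Separate the light and heavy flats in these sums by Lemma \ref{lemheavy}.

Vanishing to order $k$ along a line imposes at most $k^2(s+1)$ conditions on forms of degree $s$. For $s=\lfloor3\delta n\rfloor$ we have $\binom{s+3}3>\delta^2n^2(s+1)$. So some nonzero form of degree $s$ vanishes to order $\geq m(\ell)$ along each light line in \eqref{three}, and hence at each of its points. By \eqref{bezout}, these lines contribute at most $3\delta n$.

Likewise, vanishing to order $k$ at a point imposes at most $k^3$ conditions. So some nonzero form of degree $\lfloor2\delta n\rfloor$ vanishes to order $\geq m'(p)$ at each light point in \eqref{three}. These points contribute at most $2\delta n$.

The heavy flats contribute at most
$$\sum_{H\in B}\Big(\sum_{\substack{\ell\subset H\\ \ell\text{ heavy}}}\widehat b_\ell+\sum_{\substack{p\in H,\ \ell_p\not\subset H\\ p\text{ heavy}}}b_p\Big)\leq\sum_{H\in B}\theta(W_H),$$
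where $W_H$ is the span of the heavy flats contained in $H$. Indeed, no $b_Z$ occurs twice in a parenthesis. A nonempty $W_H$ is spanned by at most three heavy flats, so there are at most $\delta n$ such subspaces. Let $\F$ consist of those which are points or lines. The planes with $W_H=H$ contribute at most $\delta n$, and we take $\Lambda_H$ empty for them. For the others we take $\Lambda_H=W_H$. The total error is at most $8\delta n\leq\eps n$.
\endproof

\subsection{Weights concentrated on a line or a point}

\begin{thm}\label{thmnoweight}
Let $N\geq3K$. If there is an admissible weight $b$, supported on the resonant flats, with $\theta(H)=1$ for all $H\in\A$, then $\A$ is the union of two pencils.
\end{thm}

\proof
Below, $b'$ denotes a weight obtained from $b$ by setting some values equal to zero, and $\theta'$ denotes the corresponding sums.

\smallskip
\emph{Step 1. Some line $\Lambda_1$ has $\theta(\Lambda_1)\geq1-\eps$.}
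For $B=\A$, the left side of \eqref{conc} equals $d$. So some $\Lambda_H$ has $\theta(\Lambda_H)\geq1-\eps$. Take a line containing it.

\smallskip
\emph{Step 2. Either some point has $b_p>1-4\eps$, or some line $\Lambda_2$ skew to $\Lambda_1$ has $\theta(\Lambda_2)>1-4\eps$.}
Assume the contrary. Let $B$ consist of the $n>0$ planes of $\A$ not containing $\Lambda_1$, and put $p_H=H\cap\Lambda_1$ for $H\in B$. Define $b'$ by deleting the flats contained in $\Lambda_1$. A flat in the support of $b'$ lies in at most one plane through $\Lambda_1$, so it has $m_B\geq N-1\geq K$. Since $\theta'(H)=1-b_{p_H}$, Lemma \ref{lemconc} gives
$$n\leq\eps n+\sum_{H\in B}\big(b_{p_H}+\theta'(\Lambda_H)\big).$$
If $\Lambda_H$ and $\Lambda_1$ lie in a common plane, then $\theta'(\Lambda_H)\leq1-\theta(\Lambda_1)\leq\eps$, and the term of $H$ is at most $1-3\eps$. Otherwise $\Lambda_H$ is a line skew to $\Lambda_1$, and the term is at most $1-4\eps+b_{p_H}$. Distinct planes through such a line have distinct points $p_H$, of total weight at most $1$. As $|\F|\leq\eps n$, we obtain $n\leq\eps n+(1-3\eps)n+\eps n$, a contradiction.

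\smallskip
\emph{Step 3. In the second alternative, $\A$ is the union of two pencils.}
A point of one of the lines $\Lambda_1,\Lambda_2$ spans a plane with the other line, so it has weight at most $4\eps$. Define $b'$ by deleting the flats contained in $\Lambda_1\cup\Lambda_2$. Any line $\Lambda$ lies on a quadric, possibly reducible, together with $\Lambda_1$ and $\Lambda_2$. So \eqref{bezout} gives $\theta'(\Lambda)\leq8\eps$.

Let $B$ consist of the $n$ planes of $\A$ containing neither line. Each has $\theta'(H)\geq1-8\eps$, and each flat in the support of $b'$ has $m_B\geq N-2\geq K$. Lemma \ref{lemconc} gives $(1-8\eps)n\leq9\eps n$. Hence $n=0$, as claimed.

\smallskip
\emph{Step 4. The first alternative is impossible.}
Suppose $b_{p_0}=1-a$ with $0\leq a<4\eps$, and define $b'$ by deleting $p_0$. Every plane through $p_0$ has $\theta'\leq a$, with equality if it belongs to $\A$. In particular every point or line has $\theta'\leq a$. Choose a line $\Lambda_0$ through $p_0$ with $\theta'(\Lambda_0)$ maximal. Every other line through $p_0$ spans a plane with $\Lambda_0$, and so has $\theta'\leq a/2$.

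Let $A$ be the set of planes of $\A$ containing $p_0$ but not $\Lambda_0$. Let $B$ be the set of the $n>0$ planes of $\A$ missing $p_0$. Then
\begin{equation}\label{two}
\sum_Zb'_Zm_B(Z)=n,\qquad\sum_Zb'_Zm_A(Z)=a|A|.
\end{equation}
A resonant flat $Z\not\subset\Lambda_0$ has $m_A(Z)+m_B(Z)\geq3K-1$. Thus, if one of these two numbers is less than $K$, it is at most half of the other.

Consider the first sum in \eqref{two}. By Lemma \ref{lemconc}, the flats with $m_B\geq K$ contribute at most $(\eps+a)n$. The flats contained in $\Lambda_0$ contribute at most $an$. The remaining ones contribute at most $a|A|/2$. So
\begin{equation}\label{first}
(1-9\eps)n\leq a|A|/2.
\end{equation}

Consider now the second sum. A flat $Z\neq p_0$ with $m_A(Z)\geq1$ is not contained in $\Lambda_0$. So the flats with $m_A<K$ contribute at most $n/2$. If $m_A(Z)\geq K$, the planes of $A$ containing $Z$ meet in a line $\ell\neq\Lambda_0$ through $p_0$. Hence these flats contribute
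$$\sum_{\ell\ni p_0,\ m_A(\ell)\geq K}\theta'(\ell)\,m_A(\ell).$$
Apply Lemma \ref{lemheavy} to $A$, with $\delta=\eps$. The heavy lines contribute at most $(1+\eps)a|A|/2$. For $s=\lfloor2\eps|A|\rfloor$ we have $\binom{s+2}2>\eps^2|A|^2$. So there is a cone of degree $s$ with vertex $p_0$ and multiplicity $\geq m_A(\ell)$ along each light line in the sum. It has multiplicity $s$ at $p_0$. By \eqref{bezout} for the weight $b$, the light lines contribute at most $s-sb_{p_0}\leq2\eps a|A|$.

Altogether $a|A|\leq n/2+\frac23a|A|$, that is, $a|A|\leq3n/2$. With \eqref{first} this gives $1-9\eps\leq3/4$, a contradiction.
\endproof

\section{The arrangements of rank $\geq4$}

We begin with the proof of Theorem \ref{thmmain}, with $N_0=3K$. As explained in Section 2, we may assume $r=4$ and $N\mid d$.

Suppose that $\A$ is not the union of two pencils. If $\dim\HH>g$, then Theorem \ref{thmweights} and Corollary \ref{coradm} produce a weight which Theorem \ref{thmnoweight} forbids. So, by Lemmas \ref{lempure} and \ref{lemindep}, the algebraic classes $\sigma_1,\dots,\sigma_g$ form a basis of $H^2(U,L)$. Lemma \ref{lemfans} now gives (2), (3) and the Hodge type.

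Suppose that $f=f_1(x_0,x_1)f_2(x_2,x_3)$, with $\deg f_i=d_i$. Then $U\cong U_1\times U_2\times\C^*$, where $U_i$ is $\PP^1$ minus $d_i$ points, and $L$ has monodromy $\lambda^{\pm d_1}$ along $\C^*$. If $N\nmid d_1$, all cohomology vanishes. Otherwise $L$ is non-trivial on each $U_i$, where its cohomology lies in degree one and has dimension $d_i-2$. The K\"unneth formula gives (1). \qed

\medskip

Next we prove Corollary \ref{corcomb}. Let $\lambda$ have order $N\geq N_0$ dividing $d$. The alternating sum of the numbers $\dim H^j(U,L)$ is the Euler characteristic of $U$, which is combinatorial. We have $H^0(U,L)=0$, and Theorem \ref{thmXYZ} gives $H^1(U,L)=0$ when $r\geq3$. For $r\geq4$, Theorem \ref{thmmain} gives $H^2(U,L)$. For $r\leq4$ only the top degree remains, and the Euler characteristic determines it. \qed

\medskip

To prove Corollary \ref{corfree}, note that a union of two pencils of rank $4$ is reducible. So it suffices to show that a free arrangement of rank $\geq4$ has no $N$-grid and no $N$-fan when $N$ is large. We use standard facts from \cite[Chapters 4 and 6]{OT}. Reflection arrangements are free, and so are localizations of free arrangements. For a free arrangement, the number $\sum(m-1)$, taken over the multiplicities $m$ of the flats of codimension $2$, is the second elementary symmetric function of the exponents.

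An arrangement with a grid has rank $4$, since the linear forms in two blocks of one partition span those in every block of the other. Each block has at most $d/N$ planes, and two planes in no common block meet in a line of multiplicity $2$. So $\sum(m-1)\geq(1-2/N)d^2/2$. Freeness bounds this sum by $3d^2/8$, whence $N\leq8$.

Given a fan, let $e=0$ be the corresponding hyperplane. Localize at the rank $3$ flat spanned by two blocks. We get a free arrangement of $n$ lines in $\PP^2$ which meets the further line $e=0$ in $k\geq2$ points, each of multiplicity $\geq N$. Let its exponents be $1\leq r_1\leq r_2$. By Saito's criterion, some derivation in a homogeneous basis is not tangent to $e=0$. Such a derivation has degree at least $n-k$, see \cite[Section 4.3]{OT}. Thus $r_1=n-1-r_2\leq k-1$, and there are at most $r_1+r_2+r_1r_2\leq kn$ intersection points. On the other hand, every point is missed by at least $(k-1)(N-1)$ lines. Lemma \ref{lemBeck} gives $c_0n(k-1)(N-1)\leq kn$, so $N\leq1+2/c_0$. \qed

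\begin{ex}\label{exfans}
(i) Let $r\geq4$ and $k\geq r-1$. Choose pairwise non-proportional linear forms $e_1,\dots,e_k$, linearly independent over $\Q$, which span the same space as $x_1,\dots,x_{r-1}$. The polynomial
$$f=\prod_{0\leq j_1,\dots,j_k<N}(x_0+j_1e_1+\dots+j_ke_k)$$
is reduced, and it is an $N$-th power on each hyperplane $e_i=0$. This gives at least $k$ fans. So neither the order nor the multiplicity of an eigenvalue of $h^2$ is bounded, in any rank $\geq4$.

(ii) The polynomial $f=\prod_{0\leq i,j<N}(x_0+ix_1+jx_2+ijx_3)$ is an $N$-th power on the quadric $x_0x_3=x_1x_2$. For $N\geq N_0$, each primitive $N$-th root of unity is therefore a simple eigenvalue of $h^2$.
\end{ex}

\begin{rk}\label{rklimit}
Sections \ref{sechodge} and \ref{secsplit} only need $N\geq6$. In that range, and for $r\geq4$, the space $H^2(F,\C)_\lambda$ is pure of weight $2$, and its dimension is at least the number of $N$-fans and $N$-grids. The large constant enters through Lemma \ref{lemconc}, where the sums in Lemma \ref{lemheavy} must be very small. The inequality in Theorem \ref{thmXYZ} is too weak for this, and we do not know the least possible $N_0$. In particular, our method decides neither whether $h^1$ can have an eigenvalue of order $5$, nor whether its eigenvalues of order $\leq5$ are combinatorially determined.
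\end{rk}

\end{document}
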